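\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cI}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\poly}{poly}

\title{Deterministic Approximation of the Total Variation Distance\\
Between Hard-Core Models Using Only Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

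\begin{abstract}
We give a short proof that the total variation distance between two hard-core
models on the same graph of maximum degree $\Delta$ can be approximated within
relative error $\varepsilon$ in deterministic polynomial time, provided that
all external fields lie in $[0,(1-\eta)\lc(\Delta)]$ for a fixed $\eta>0$.
Li and Yang proved this for fields bounded below by a positive constant, an
assumption that we do not need.  Our algorithm evaluates partition functions
only at positive real fields.  The main observation is that the characteristic
function of a linear statistic is either negligible or recoverable by Lagrange
extrapolation from logarithmically many real values.
\end{abstract}

\section{Introduction}

Two distributions $\mu$ and $\nu$ on a finite set $\Omega$ are at total
variation (TV) distance
\[
  \TV(\mu,\nu)=\frac12\sum_{x\in\Omega}\abs{\mu(x)-\nu(x)}.
\]
For succinctly described distributions this sum has exponentially many terms,
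and evaluating it is $\#\mathrm P$-hard already for product
distributions~\cite{BGM23}.  One therefore asks for a relative approximation.
For product distributions there is a randomized scheme~\cite{FGJW23} and a
deterministic one~\cite{FLL24}.  Fu~\cite{Fu26} gave deterministic schemes for
mixtures with a constant number of components and for latent-tree Ising
models.

For the hard-core model, Feng, Liu, and Yang~\cite{FLY25} gave an FPRAS in the
uniqueness regime.  Li and Yang~\cite{LY26} then obtained an FPTAS on
bounded-degree graphs when the fields are also bounded away from zero.  Their
proof extends correlation decay and zero-freeness to nonuniform complex
fields.  It combines this with an enumeration over the vertices of large phase,
a constructive Jackson approximation, and thermodynamic integration.

In this paper we prove their main theorem without any of these steps, and we
remove the lower bound on the fields.  We use two known facts about real
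fields: Weitz's algorithm and a bound on total influence.  Both are reproved
in Appendix~\ref{app:real}, so the paper is self-contained.

\subsection{Main result}

\subsubsection{Model and problem}

Let $G=(V,E)$ be a graph on $n\ge1$ vertices, and let $\cI(G)$ be its family of
independent sets.  Given fields $\lambda\in\R_{\ge0}^V$, the hard-core model is
the distribution $\pi_\lambda$ on $\cI(G)$ defined by
\[
  \pi_\lambda(I)=\frac{\lambda^I}{Z_G(\lambda)},
  \qquad
  \lambda^I=\prod_{v\in I}\lambda_v,
  \qquad
  Z_G(\lambda)=\sum_{I\in\cI(G)}\lambda^I.
\]

\begin{problem}[Hard-core TV distance]
\label{prob:tv}
\leavevmode
\begin{itemize}
  \item \emph{Input:} $G$, fields $\lambda^\mu,\lambda^\nu\in\R_{\ge0}^V$, and
  $\varepsilon\in(0,1)$.  Write $\mu=\pi_{\lambda^\mu}$ and
  $\nu=\pi_{\lambda^\nu}$.
  \item \emph{Output:} $\widehat d$ with
  $\abs{\widehat d-\TV(\mu,\nu)}\le\varepsilon\,\TV(\mu,\nu)$.
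\end{itemize}
\end{problem}

\subsubsection{Our result}

The uniqueness threshold for degree $\Delta\ge3$ is
$\lc(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $\Delta\ge3$ and $\eta\in(0,1)$ be constants, and put
$r=(1-\eta)\lc(\Delta)$.  For graphs of maximum degree at most $\Delta$ and
fields $\lambda^\mu,\lambda^\nu\in[0,r]^V$, Problem~\ref{prob:tv} can be solved
deterministically in time $\poly_{\Delta,\eta}(n,1/\varepsilon)$.  The
algorithm returns $0$ exactly when $\lambda^\mu=\lambda^\nu$.
\end{theorem}

Restricting the fields to $[b,r]$ for a constant $b>0$ gives
\cite[Theorem~1.3]{LY26}.  Our running time is recorded in~\eqref{eq:time}.
Its exponent is a large constant, and we do not claim a faster algorithm.  The
two further theorems of~\cite{LY26}, on the Ising model, are not treated here.

\subsection{Related work}

\paragraph{TV-distance approximation.}
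From Li and Yang~\cite{LY26} we take the plan of reducing to additive estimates
of characteristic functions, and of answering $0$ when the phases force
cancellation.  Discretizing the likelihood ratio is the basis of~\cite{FLL24}.
The separate treatment of nearby field vectors comes from~\cite{FLY25}, which
also proves Lemma~\ref{lem:separation} with a constant independent of $\Delta$.

\paragraph{Partition-function approximation.}
Weitz~\cite{Wei06} gave the FPTAS below $\lc(\Delta)$.  Li, Lu, and
Yin~\cite{LLY13} analyzed his recursion with a potential function, and Chen,
Liu, and Vigoda~\cite{CLV20}, following~\cite{ALO20}, used that potential to
bound total influence.  Extrapolation of logarithmic degree is familiar from
Barvinok's method~\cite{Bar16}, and Yin and Zhang~\cite{YZ26} extrapolate from
approximate values at real activities.  Both rely on a zero-free region.  We
need only additive accuracy, for which a moment bound suffices.

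\paragraph{Fourier methods.}
Jain, Perkins, Sah, and Sawhney~\cite{JPSS22} count independent sets of a given
size by Fourier inversion.  They use complex activities at low frequencies and
a conditioning argument of Dobrushin and Tirozzi~\cite{DT77} at high
frequencies.  Lemma~\ref{lem:damping} is a weighted form of that argument.  The
split into large and small variance, with low moments handling the second case,
appears for independent variables in the pseudorandom generator of Gopalan,
Kane, and Meka~\cite{GKM15}.

\section{Technical overview}

For phases $\theta\in\R^V$ and $I\sim\pi_\lambda$, put
\begin{equation}
  X=\sum_{v\in I}\theta_v,
  \qquad
  \Phi_\lambda(\theta)=\E\,\e^{\iu X}.
  \label{eq:X}
\end{equation}

\paragraph{The reduction.}
Round all fields to a geometric grid.  The likelihood ratio then depends only
on an integer linear statistic with polynomially many values.  A discrete
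Fourier transform recovers the law of this statistic under $\mu$ and $\nu$ from
additive estimates of $\Phi$, and this gives $\TV(\mu,\nu)$ additively.
Additive accuracy is enough unless the two field vectors are very close.  In
that case the distance is almost linear in their difference, so we stretch the
difference and scale the answer back.

\paragraph{From real fields to arbitrary phases.}
Reduce $\theta$ modulo $2\pi$ and consider
\[
  \norm\theta_\lambda^2=\sum_{v\in V}\lambda_v\theta_v^2.
\]
This one quantity controls both cancellation and concentration.  If it exceeds
a constant times $\log(1/\delta)$, then $\abs{\Phi_\lambda(\theta)}\le\delta$.
Otherwise the exponential moments of $X-\E X$ are only $\poly(1/\delta)$.  Then
$z\mapsto\E\,\e^{z(X-\E X)}$ is close to a polynomial of degree
$O(\log(1/\delta))$.  Weitz's algorithm evaluates this function at small real
$z$, and extrapolating to $z=\iu$ amplifies errors by only $\poly(1/\delta)$.

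\section{Preliminaries}

Throughout, $\Delta\ge3$ is fixed and graphs have maximum degree at most
$\Delta$.  We write $\lc=\lc(\Delta)$ and use the bound $\lc\le\lc(3)=4$.  The
open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$.  Fields are
restricted to induced subgraphs without comment, and vectors are multiplied and
exponentiated coordinatewise.  As in~\cite{LY26}, arithmetic and elementary
functions have unit cost.

Put $\rho=5^{-\Delta-1}$.  Since
$Z_G\le Z_{G-N[v]}\prod_{u\in N[v]}(1+\lambda_u)$, every $\lambda\in[0,4]^V$
satisfies
\begin{equation}
  \frac{\partial\log Z_G}{\partial\lambda_v}
  =\frac{Z_{G-N[v]}}{Z_G}
  =\pi_\lambda(I\cap N[v]=\emptyset)\in[\rho,1],
  \qquad
  \pi_\lambda(v\in I)=\lambda_v\frac{Z_{G-N[v]}}{Z_G}.
  \label{eq:basic}
\end{equation}

\begin{lemma}[\cite{Wei06,LLY13,CLV20}]
\label{lem:real}
For each $0<r<\lc$ there are constants $\alpha,C\ge1$, depending only on
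$\Delta$ and $r$, such that the following hold for every $G$ and every
$\lambda\in(0,r]^V$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
  \item For $\delta\in(0,1)$, one can compute $Z_G(\lambda)$ within relative
  error $\delta$ in deterministic time $O((n/\delta)^\alpha)$.
  \item For every $v\in V$,
  $\sum_{u\in V}\abs{\pi_\lambda(u\in I\mid v\in I)
     -\pi_\lambda(u\in I\mid v\notin I)}\le C$.
\end{enumerate}
\end{lemma}

These facts are often stated for a uniform activity.  Appendix~\ref{app:real}
gives the standard proof in the form stated here.

\section{The deterministic framework}

A \emph{phase oracle for $r$} takes $\lambda\in(0,r]^V$, $\theta\in\R^V$, and
an accuracy $\delta\in(0,1)$, and returns $\Phi_\lambda(\theta)$ within
additive error $\delta$.  This section reduces Problem~\ref{prob:tv} to such an
oracle.

\subsection{Dependence on the fields}

\begin{lemma}
\label{lem:smooth}
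Let $\norm u_\infty\le1$ and $\pi(t)=\pi_{\lambda+tu}$.  Wherever
$\lambda+tu\ge0$, we have $\norm{\pi'}_1\le2n$ and $\norm{\pi''}_1\le6n^2$.  In
particular,
$\TV(\pi_\lambda,\pi_{\widetilde\lambda})\le
n\norm{\lambda-\widetilde\lambda}_\infty$ for all nonnegative
$\lambda,\widetilde\lambda$.
\end{lemma}

\begin{proof}
Let $w(t)=((\lambda+tu)^I)_{I\in\cI(G)}$, and let $Z(t)$ be the sum of its
entries.  Differentiating a monomial deletes one vertex of $I$, and each
independent set arises from at most $n$ such deletions.  Hence
$\abs{Z'}\le\norm{w'}_1\le nZ$, and likewise
$\abs{Z''}\le\norm{w''}_1\le n^2Z$.  Differentiating $w=Z\pi$ gives
$Z\pi'=w'-Z'\pi$ and $Z\pi''=w''-2Z'\pi'-Z''\pi$, and the bounds follow.
\end{proof}

\begin{lemma}
\label{lem:separation}
If $\lambda^\mu,\lambda^\nu\in[0,4]^V$, then
$\TV(\mu,\nu)\ge\kappa\norm{\lambda^\mu-\lambda^\nu}_\infty$, where
$\kappa=\rho/5$.
\end{lemma}

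\begin{proof}
Fix $v$, and let $F$ be the event $I\cap N[v]=\emptyset$.
By~\eqref{eq:basic}, $\mu(F)\ge\rho$ and
\[
  (\lambda_v^\mu-\lambda_v^\nu)\,\mu(F)
  =\mu(v\in I)-\nu(v\in I)+\lambda_v^\nu\bigl(\nu(F)-\mu(F)\bigr).
\]
The right-hand side has absolute value at most $5\,\TV(\mu,\nu)$.
\end{proof}

\subsection{Additive approximation by Fourier inversion}

\begin{lemma}
\label{lem:additive}
Let $0<r\le4$, $\lambda^\mu,\lambda^\nu\in[0,r]^V$, and $\delta\in(0,1)$.  One
can compute $\TV(\mu,\nu)$ within additive error $\delta$ using
$O(n^3/\delta^2)$ calls to a phase oracle for $r$, each with accuracy
$\Theta(\delta^3/n^3)$, and $O(n^6/\delta^4)$ other operations.
\end{lemma}

\begin{proof}
Let $L=\lceil16n/\delta\rceil$.  Every point of $[0,r]$ is within
$r/L\le\delta/(4n)$ of the grid $\{r(1-1/L)^k:0\le k\le L^2\}$.  Round all
fields to this grid.  By Lemma~\ref{lem:smooth}, this changes $\TV(\mu,\nu)$ by
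at most $\delta/2$.  From now on $\mu$ and $\nu$ denote the rounded models.

Write $\lambda_v^\nu/\lambda_v^\mu=(1-1/L)^{a_v}$ with $a_v\in\mathbb Z$.  Then
$A(I)=\sum_{v\in I}a_v$ is an integer of absolute value at most $K=nL^2$, and
$\nu(I)/\mu(I)$ depends only on $A(I)$.  Thus $\mu-\nu$ has constant sign on
each level set of $A$, so
\begin{equation}
  \TV(\mu,\nu)=\frac12\sum_{\abs k\le K}\abs{\mu(A=k)-\nu(A=k)}.
  \label{eq:levels}
\end{equation}
With $Q=2K+1$, Fourier inversion modulo $Q$ gives
\[
  \mu(A=k)=\frac1Q\sum_{j=0}^{Q-1}\e^{-2\pi\iu jk/Q}\,
  \Phi_{\lambda^\mu}\Bigl(\frac{2\pi j}{Q}\,a\Bigr)
  \qquad(\abs k\le K),
\]
and similarly for $\nu$.  Hence $2Q$ oracle calls with accuracy $\delta/(2Q)$
give all these probabilities within $\delta/(2Q)$, and
give~\eqref{eq:levels} within $\delta/2$.  The remaining work is $O(Q^2)$.
\end{proof}

\subsection{The oracle reduction}

\begin{proposition}
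\label{prop:reduction}
Fix $0<r<r'\le4$.  For fields in $[0,r]^V$, Problem~\ref{prob:tv} can be solved
using $O(n^7/\varepsilon^4)$ calls to a phase oracle for $r'$, each with
accuracy $\Theta(\varepsilon^6/n^9)$, and $O(n^{14}/\varepsilon^8)$ other
operations.
\end{proposition}

\begin{proof}
Let $s=\norm{\lambda^\mu-\lambda^\nu}_\infty$, and return $0$ if $s=0$.
Otherwise let $\lambda^0$ be the coordinatewise minimum of the two vectors, and
write $\lambda^\mu=\lambda^0+su^\mu$ and $\lambda^\nu=\lambda^0+su^\nu$ with
$u^\mu,u^\nu\in[0,1]^V$.  For $t>0$ define
\[
  D(t)=\TV\bigl(\pi_{\lambda^0+tu^\mu},\,\pi_{\lambda^0+tu^\nu}\bigr),
\]
so that $D(s)=\TV(\mu,\nu)$.  Expand both distributions to first order at
$t=0$.  Their constant terms agree, and by Lemma~\ref{lem:smooth} each
remainder has $\ell_1$-norm at most $3n^2t^2$.  Hence there is a number $D_0$,
independent of $t$, with
\begin{equation}
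  \abs{D(t)/t-D_0}\le3n^2t.
  \label{eq:linear}
\end{equation}

Set $t_0=\min\{r'-r,\ \varepsilon\kappa/(12n^2)\}$ and $t=\max\{s,t_0\}$.
Either $t=s$, or $s<t=t_0$.  In both cases the fields defining $D(t)$ lie in
$[0,r']$, and
\[
  \abs{D(t)/t-D(s)/s}\le6n^2t_0\le\varepsilon\kappa/2
\]
by~\eqref{eq:linear}.  Use Lemma~\ref{lem:additive} to compute $\widehat D$
within $\delta=\varepsilon\kappa t_0/2=\Theta(\varepsilon^2/n^2)$ of $D(t)$,
and return $\widehat d=s\widehat D/t$.  Then
$\abs{\widehat d-D(s)}\le\varepsilon\kappa s\le\varepsilon D(s)$ by
Lemma~\ref{lem:separation}.
\end{proof}

\section{The algorithm in the uniqueness regime}

We now construct the phase oracle.  The statistic $X$ is as in~\eqref{eq:X}.

\subsection{Phase damping and concentration}

\begin{lemma}
\label{lem:damping}
If $\lambda\in[0,4]^V$ and $\theta\in[-\pi,\pi]^V$, then
$\abs{\Phi_\lambda(\theta)}\le\exp(-\gamma\norm\theta_\lambda^2)$, where
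$\gamma=\rho/(25(\Delta+1))$.
\end{lemma}

\begin{proof}
Some class $S$ of a proper $(\Delta+1)$-coloring of $G$ satisfies
$\sum_{v\in S}\lambda_v\theta_v^2\ge\norm\theta_\lambda^2/(\Delta+1)$.  Put
$\widetilde\lambda_v=\lambda_v(1-\theta_v^2/25)\ge0$ for $v\in S$, and
$\widetilde\lambda_v=\lambda_v$ otherwise.  Since
$1-\cos\theta_v\ge2\theta_v^2/\pi^2\ge\theta_v^2/5$ and $1+\lambda_v\le5$,
\[
  \abs{1+\lambda_v\e^{\iu\theta_v}}
  =\sqrt{(1+\lambda_v)^2-2\lambda_v(1-\cos\theta_v)}
  \le1+\lambda_v-\frac{\lambda_v(1-\cos\theta_v)}{1+\lambda_v}
  \le1+\widetilde\lambda_v.
\]
As $S$ is independent, every $z\in\C^V$ satisfies
\[
  Z_G(z)=\sum_{J\in\cI(G-S)}z^J
    \prod_{v\in S:\,N(v)\cap J=\emptyset}(1+z_v).
\]
The triangle inequality therefore gives
$\abs{Z_G(\lambda\e^{\iu\theta})}\le Z_G(\widetilde\lambda)$.
Integrating~\eqref{eq:basic} from $\widetilde\lambda$ to $\lambda$, we obtain
\[
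  \abs{\Phi_\lambda(\theta)}
  \le\frac{Z_G(\widetilde\lambda)}{Z_G(\lambda)}
  \le\exp\Bigl(-\rho\sum_{v\in S}(\lambda_v-\widetilde\lambda_v)\Bigr)
  \le\exp(-\gamma\norm\theta_\lambda^2).
  \qedhere
\]
\end{proof}

The next bound is the usual martingale argument, with the vertices revealed in
decreasing order of $\abs{\theta_v}$.

\begin{lemma}
\label{lem:moment}
Let $r$ and $C$ be as in Lemma~\ref{lem:real}.  If $\lambda\in(0,r]^V$,
$\theta\in[-\pi,\pi]^V$, and $x\in\R$, then
\[
  \E\,\e^{x(X-\E X)}\le\exp\bigl(B(x)\norm\theta_\lambda^2\bigr),
  \qquad B(x)=C^2x^2\e^{\pi C\abs x}.
\]
\end{lemma}

\begin{proof}
We induct on $\abs V$, the empty graph being trivial.  Choose $v$ maximizing
$\abs{\theta_v}$, and let $\xi$ be the indicator of $v\in I$.  Then
\[
  Y:=\E[X\mid\xi]-\E X
  =(\xi-\E\xi)\bigl(\E[X\mid\xi=1]-\E[X\mid\xi=0]\bigr).
\]
By Lemma~\ref{lem:real}(ii) and the choice of $v$, the last factor has absolute
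value at most $C\abs{\theta_v}$.  Also $\E\xi\le\lambda_v$ by~\eqref{eq:basic}.
So $\E Y=0$, $\abs Y\le\pi C$, and $\E Y^2\le C^2\lambda_v\theta_v^2$.  The
inequality $\e^y\le1+y+y^2\e^{\abs y}$ now gives
\[
  \E\,\e^{xY}\le1+B(x)\lambda_v\theta_v^2
  \le\exp\bigl(B(x)\lambda_v\theta_v^2\bigr).
\]
Given $\xi$, the set $I\setminus\{v\}$ follows the hard-core model on $G-v$ or
on $G-N[v]$.  By induction,
\[
  \E\bigl[\e^{x(X-\E[X\mid\xi])}\bigm|\xi\bigr]
  \le\exp\Bigl(B(x)\sum_{u\ne v}\lambda_u\theta_u^2\Bigr).
\]
Multiply by $\e^{xY}$ and take expectations.
\end{proof}

\subsection{The phase oracle from real fields}

\begin{lemma}[Extrapolation]
\label{lem:extrapolation}
Let $h\in(0,1]$, $\Lambda=8\e/h$, and $m\ge1$.  For $0\le j\le m$, put
$x_j=jh/m$ and $\omega_j=\prod_{k\ne j}(\iu-x_k)/(x_j-x_k)$.  Then
$\sum_j\abs{\omega_j}\le(\Lambda/2)^m$, and for every $y\in\R$,
\[
  \Bigl\lvert\e^{\iu y}-\sum_{j=0}^m\omega_j\e^{x_jy}\Bigr\rvert
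  \le2^{1-m}\e^{\Lambda\abs y}.
\]
\end{lemma}

\begin{proof}
Since $\abs{\iu-x_k}\le2$ and $m!\ge(m/\e)^m$,
\[
  \sum_j\abs{\omega_j}
  \le\Bigl(\frac{2m}h\Bigr)^m\sum_j\frac1{j!\,(m-j)!}
  =\frac{(4m/h)^m}{m!}\le(\Lambda/2)^m.
\]
Let $P(z)=\sum_{k\le m}(zy)^k/k!$.  Lagrange's formula gives
$P(\iu)=\sum_j\omega_jP(x_j)$.  For $\abs z\le1$,
\[
  \abs{\e^{zy}-P(z)}\le\sum_{k>m}\frac{\abs y^k}{k!}
  \le\Lambda^{-m}\e^{\Lambda\abs y}.
\]
Applying this at $\iu$ and at each $x_j$ bounds the error by
$(1+(\Lambda/2)^m)\Lambda^{-m}\e^{\Lambda\abs y}
\le2^{1-m}\e^{\Lambda\abs y}$.
\end{proof}

\begin{proposition}
\label{prop:oracle}
For every $0<r<\lc$ there is a deterministic phase oracle for $r$ with running
time $\widetilde O(n^{2\alpha+1}\delta^{-\alpha\chi})$, where $\alpha,\chi\ge1$
depend only on $\Delta$ and $r$.
\end{proposition}

\begin{proof}
Fix $h\in(0,1]$ with $r\e^{\pi h}<\lc$, and take $\alpha$ and $C$ from
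Lemma~\ref{lem:real} for the bound $r\e^{\pi h}$.  Put $\Lambda=8\e/h$ and
$B=B(\Lambda)$.

Reduce $\theta$ modulo $2\pi$ to $[-\pi,\pi]^V$, which leaves
$\Phi_\lambda(\theta)$ unchanged.  If
$\gamma\norm\theta_\lambda^2\ge\log(1/\delta)$, return $0$.  This is correct by
Lemma~\ref{lem:damping}.

Otherwise, compute a real $c$ with $\abs{c-\E X}\le1$.  Since
$\E X=\sum_v\theta_v(1-Z_{G-v}/Z_G)$, this takes $n+1$ uses of
Lemma~\ref{lem:real}(i) with relative error $\Theta(1/n)$.
Lemma~\ref{lem:moment} at $x=\pm\Lambda$ gives
\[
  \E\,\e^{\Lambda\abs{X-c}}
  \le2\e^\Lambda\exp\bigl(B\norm\theta_\lambda^2\bigr)
  \le2\e^\Lambda\delta^{-B/\gamma}=:M.
\]
Let $m=\lceil\log_2(3M/\delta)\rceil$.  Taking expectations in
Lemma~\ref{lem:extrapolation} with $y=X-c$ yields
\[
  \Bigl\lvert\Phi_\lambda(\theta)-\e^{\iu c}\sum_{j=0}^m\omega_jE_j\Bigr\rvert
  \le2^{1-m}M,
  \qquad
  E_j=\E\,\e^{x_j(X-c)}
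     =\e^{-x_jc}\,\frac{Z_G(\lambda\e^{x_j\theta})}{Z_G(\lambda)}.
\]
The fields $\lambda_v\e^{x_j\theta_v}$ are real and lie in $(0,r\e^{\pi h}]$.
So Lemma~\ref{lem:real}(i) gives estimates $\widehat E_j$ of $E_j$ with
relative error $\Lambda^{-m}$.  Return
$\e^{\iu c}\sum_j\omega_j\widehat E_j$.  As $0<E_j\le M$, the total error is at
most
\[
  2^{1-m}M+(\Lambda/2)^m\Lambda^{-m}M=3\cdot2^{-m}M\le\delta.
\]

Finally, $2^m=O(\delta^{-1-B/\gamma})$.  Hence $m=O(\log(2/\delta))$ and
$\Lambda^m=O(\delta^{-\chi})$ with $\chi=(1+B/\gamma)\log_2\Lambda$, which
gives the running time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r'=(r+\lc)/2$.  Proposition~\ref{prop:oracle} provides a phase oracle for
$r'$, and Proposition~\ref{prop:reduction} then solves Problem~\ref{prob:tv} in
time
\begin{equation}
  \widetilde O_{\Delta,\eta}\bigl(
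    n^{8+2\alpha+9\alpha\chi}\,\varepsilon^{-4-6\alpha\chi}\bigr),
  \label{eq:time}
\end{equation}
where $\alpha$ and $\chi$ depend only on $\Delta$ and $\eta$.  The output is
$0$ if $\lambda^\mu=\lambda^\nu$.  Otherwise it is at least
$(1-\varepsilon)\TV(\mu,\nu)$, which is positive by
Lemma~\ref{lem:separation}.
\end{proof}

\begin{thebibliography}{FGJW23}

\bibitem[ALO20]{ALO20}
N.~Anari, K.~Liu, and S.~Oveis Gharan.
Spectral independence in high-dimensional expanders and applications to the
hardcore model. In \emph{FOCS}, 2020.

\bibitem[Bar16]{Bar16}
A.~Barvinok.
\emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem[BGM$^+$23]{BGM23}
A.~Bhattacharyya, S.~Gayen, K.~S. Meel, D.~Myrisiotis, A.~Pavan, and
N.~V. Vinodchandran.
On approximating total variation distance. In \emph{IJCAI}, 2023.

\bibitem[CLV20]{CLV20}
Z.~Chen, K.~Liu, and E.~Vigoda.
Rapid mixing of Glauber dynamics up to uniqueness via contraction.
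In \emph{FOCS}, 2020. arXiv:2004.09083.

\bibitem[DT77]{DT77}
R.~L. Dobrushin and B.~Tirozzi.
The central limit theorem and the problem of equivalence of ensembles.
\emph{Comm. Math. Phys.}, 54, 1977.

\bibitem[FGJW23]{FGJW23}
W.~Feng, H.~Guo, M.~Jerrum, and J.~Wang.
A simple polynomial-time approximation algorithm for the total variation
distance between two product distributions. In \emph{SOSA}, 2023.

\bibitem[FLL24]{FLL24}
W.~Feng, L.~Liu, and T.~Liu.
On deterministically approximating total variation distance.
In \emph{SODA}, 2024.

\bibitem[FLY25]{FLY25}
W.~Feng, H.~Liu, and M.~Yang.
Approximating the total variation distance between spin systems.
In \emph{COLT}, 2025. arXiv:2502.05437.

\bibitem[Fu26]{Fu26}
Y.~Fu.
On deterministically computing total variation distance via zonotope
compression. arXiv:2609.24235, 2026.

\bibitem[GKM15]{GKM15}
P.~Gopalan, D.~Kane, and R.~Meka.
Pseudorandomness via the discrete Fourier transform.
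In \emph{FOCS}, 2015. arXiv:1506.04350.

\bibitem[JPSS22]{JPSS22}
V.~Jain, W.~Perkins, A.~Sah, and M.~Sawhney.
Approximate counting and sampling via local central limit theorems.
In \emph{STOC}, 2022. arXiv:2108.01161.

\bibitem[LLY13]{LLY13}
L.~Li, P.~Lu, and Y.~Yin.
Correlation decay up to uniqueness in spin systems. In \emph{SODA}, 2013.

\bibitem[LY26]{LY26}
Z.~Li and M.~Yang.
Deterministic approximation of the total variation distance between spin
systems. arXiv:2610.11812, 2026.

\bibitem[Wei06]{Wei06}
D.~Weitz.
Counting independent sets up to the tree threshold. In \emph{STOC}, 2006.

\bibitem[YZ26]{YZ26}
Y.~Yin and X.~Zhang.
Deterministic approximate counting beyond bounded degree.
arXiv:2611.41741, 2026.

\end{thebibliography}

\appendix

\section{Proof of the real-field lemma}
\label{app:real}

The argument below is that of~\cite{Wei06,LLY13,CLV20}, written for nonuniform
fields.

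\begin{proof}[Proof of Lemma~\ref{lem:real}]
For an induced subgraph $H$ and a vertex $v$ of $H$, put
$R_{H,v}=\lambda_vZ_{H-N[v]}/Z_{H-v}$, so that $1+R_{H,v}=Z_H/Z_{H-v}$.  Let
$v_1,\dots,v_k$ be the neighbors of $v$ in $H$, and let
$H_j=H-\{v,v_1,\dots,v_{j-1}\}$.  Telescoping gives
\[
  R_{H,v}=\lambda_v\prod_{j=1}^k(1+R_{H_j,v_j})^{-1}.
\]
Unrolling this recursion from $(G,v)$ produces a finite tree.  Its root $o$ has
at most $\Delta$ children, and every other node has at most $d=\Delta-1$.
Regard the field at each node $x$ as a separate variable $\lambda_x\in(0,r]$.
Let $R_x$ be the value computed at $x$, and put $p_x=R_x/(1+R_x)$.  Then
$R_x=\lambda_x\prod_y(1-p_y)$, where $y$ runs over the children of $x$.

\emph{Contraction.}
Let $x\ne o$ and $\bar p=d^{-1}\sum_yp_y$.  The AM--GM inequality gives
$R_x\le r(1-\bar p)^d$.  On $[0,1]$, the function $(d^2t-1)(1-t)^d$ is
maximized at $t=1/d$, where it equals $(d-1)^{d+1}/d^d=1/\lc$.  Hence
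$(d^2\bar p-1)R_x\le r/\lc$.  By Cauchy--Schwarz and $R_x\le4$,
\[
  \Bigl(\sum_y\sqrt{p_xp_y}\Bigr)^2
  \le\frac{d^2\bar p\,R_x}{1+R_x}
  \le\frac{R_x+r/\lc}{1+R_x}
  \le\frac{4+r/\lc}5=:q^2<1.
\]
If $o,x_1,\dots,x_\ell=x$ is the path to a node $x$, the chain rule gives
$J_x:=\abs{\partial\log R_o/\partial\log\lambda_x}=p_{x_1}\cdots p_{x_\ell}$.
For $\ell\ge1$, we have
$J_x/\sqrt{p_x}=\sqrt{p_{x_1}}\prod_{i<\ell}\sqrt{p_{x_i}p_{x_{i+1}}}$.
Summing one level at a time, starting from the deepest, yields
\begin{equation}
  \sum_{x\text{ at depth }\ell}J_x/\sqrt{p_x}\le\Delta q^{\ell-1}.
  \label{eq:decay}
\end{equation}

\emph{Part (i).}
Multiply the fields at depth $\ell$ by $t\in(0,1]$.  Then $p_x\le4t$ at that
depth, so~\eqref{eq:decay} gives
$\abs{\mathrm d\log R_o/\mathrm dt}\le2\Delta q^{\ell-1}t^{-1/2}$.  Letting
$t\to0$ has the effect of deleting all nodes of depth at least $\ell$.  This
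deletion therefore changes $\log R_o$, and hence $\log(1+R_o)$, by at most
$4\Delta q^{\ell-1}$.  Removing the vertices of $G$ one at a time writes $Z_G$
as a product of $n$ factors $1+R_{H,v}$.  Evaluate each factor on its truncated
tree, with $\ell=O(\log(2n/\delta))$ chosen so that
$4n\Delta q^{\ell-1}\le\delta/2$.  The product has relative error at most
$\delta$, and the time is $O(n^2\Delta^\ell)=(2n/\delta)^{O(1)}$.

\emph{Part (ii).}
Differentiating the definition of $R_{G,v}$ gives
\[
  \frac{\partial\log R_{G,v}}{\partial\log\lambda_u}
  =\pi_\lambda(u\in I\mid v\in I)-\pi_\lambda(u\in I\mid v\notin I).
\]
The absolute value of the left-hand side is at most the sum of $J_x$ over the
nodes $x$ that represent $u$.  Since $p_x\le1$, \eqref{eq:decay} bounds the sum
over all $u$ by $C=1+\Delta/(1-q)$.
\end{proof}

\end{document}
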